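\documentclass[twoside]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\PF}{PF}
\numberwithin{equation}{section}

\begin{document}
\title{\bfseries\sffamily Ensemble Averages as Hyperpfaffians of Least Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every positive integer $\beta$, we write the partition functions and
multiplicative averages of $N$-point Hermitian and circular $\beta$-ensembles
as hyperpfaffians of order four and size $O(N)$. The order is optimal: ordinary
Pfaffians of size $O(N)$ exist only for $\beta=1,2,4$. So is the range: when
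$\beta$ is not an integer, no hyperpfaffian of any order or size reduces the
number of integrations.
\end{abstract}

\noindent{\bf Keywords:} $\beta$-ensemble, partition function, hyperpfaffian,
Pfaffian complexity, Jack polynomial
\vspace{1cm}

Let $\beta>0$ and $\Delta(\mathbf x)=\prod_{i<j}(x_j-x_i)$. The
$\beta$-ensemble attached to a measure $\nu$ on $\R$ is the law of $N$ points
whose density with respect to $\nu^N$ is proportional to $|\Delta|^\beta$. Its
partition function is
\[
Z_N^\nu=\frac1{N!}\int_{\R^N}|\Delta(\mathbf x)|^\beta\,d\nu^N(\mathbf x).
\]
The average of $f(x_1)\cdots f(x_N)$ is $Z_N^{f\nu}/Z_N^\nu$, so a formula for
$Z_N$ valid for all $\nu$ computes every multiplicative average.

For $\beta=1,2,4$, classical identities \cite{dB} express $Z_N$ as the Pfaffian
of a matrix of single or double integrals, of size at most $2N$. For other
integers one has hyperpfaffians of $d$-forms, with an order $d$ that grows with
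$\beta$. The hyperdeterminants of Luque and Thibon \cite{LT2} give $d=\beta$
for even $\beta$. Matsumoto's integration formulas
\cite[Propositions 2.3 and 2.4]{Ma1} give $d=2\beta$ for odd $\beta$ and even
$N$, and $d=\beta/2$ when $4$ divides $\beta$. The result closest to ours is
Sinclair's \cite{Si} (see also \cite{LT1}). Working in dimension $LN$ or
$L(N+1)$, he obtains $d=L$ when $\beta=L^2$ is even, and $d=2L$ when
$\beta=L^2$ is odd or when $\beta=L^2+1$ and $N$ are both even. Later work
treats mixed charges \cite{WW}, correlation functions \cite{SW} and bilinear
identities \cite{Si2}, still with forms whose order grows with the charge. The
completeness theorem of Ikenmeyer and Walter \cite{IW} offers a general
reduction to order four, but it allows a polynomial loss in the dimension.

We determine, for every real $\beta>0$, the least order that is possible in
dimension $O(N)$. It is two for $\beta=1,2,4$ and four for every other integer,
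and no order suffices when $\beta$ is not an integer. The lower bounds assume
no symmetry of the formula and no conjecture from complexity theory. We also
show that, for every integer $\beta$, order twelve suffices in dimension
$O(\sqrt\beta\,N)$. Up to an absolute constant, this is the dimension in
Sinclair's theorem.

\section{Hyperpfaffians and Hyperpfaffian Formulas}

\subsection{Hyperpfaffians}

All exterior algebras $\Lambda V$ below are over finite dimensional complex
spaces with a chosen volume form. A direct sum carries the product of the
volume forms. We write wedge products by juxtaposition, and $[f]$ denotes the
coefficient of the volume form in $f\in\Lambda V$. If $d$ is even,
$\dim V=dK$ and $\Omega\in\Lambda^dV$, the {\em hyperpfaffian} \cite{Ba,LT1} of
$\Omega$ is
\[
\PF\Omega=[\exp\Omega]=\frac{[\Omega^K]}{K!}.
\]
We call $d$ its {\em order} and $\dim V$ its {\em size}. Order two gives the
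usual Pfaffian. Forms of odd degree square to zero, so the next order is four.

\subsection{Formulas}

A {\em formula} for $Z_N$ of order $d$, size $n$ and {\em depth} $k\ge1$ is an
identity
\begin{equation}\label{eq:formula}
Z_N^\nu=\PF\bigg(\omega_0+\sum_{j=1}^k\int_{\R^j}\omega_j\,d\nu^j\bigg),
\qquad \omega_j:\R^j\to\Lambda^d\C^n .
\end{equation}
Forms are integrated coefficient by coefficient. The $\omega_j$ may depend on
$\beta$ and $N$ in any way, but not on $\nu$.

The formulas we construct hold for every complex measure with
\begin{equation}\label{eq:mom}
\int_\R(1+|x|)^{\beta(N-1)}\,d|\nu|(x)<\infty .
\end{equation}
For the impossibility results it is enough that (\ref{eq:formula}) hold on
either one of two smaller classes:
\begin{itemize}
\item[(A)] positive measures with finite support, the $\omega_j$ being
arbitrary;
\item[(B)] measures with a smooth, nonnegative, compactly supported density,
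the $\omega_j$ being locally integrable.
\end{itemize}
Scaling $\nu$ shows that $n\ge dN/k$. Thus at bounded depth the size cannot
grow less than linearly in $N$. At depth $N$ there is a trivial formula, with
$Z_N^\nu$ itself as a coefficient.

\subsection{Wronskian Forms}

Put $D^j=\frac1{j!}\frac{d^j}{dx^j}$. Let $\mathbf p(x)\in\C^{LN}$ have as
coordinates monic polynomials of degrees $0,1,\ldots,LN-1$, and set
\[
W_L(x)=\mathbf p(x)\,D^1\mathbf p(x)\cdots D^{L-1}\mathbf p(x)\in\Lambda^L\C^{LN}.
\]
This is the form used in \cite{Si}. Its coefficients are Wronskians of degree
at most $L^2(N-1)$, and the confluent Vandermonde determinant gives
\begin{equation}\label{eq:conf}
[W_L(x_1)\cdots W_L(x_N)]=\Delta(\mathbf x)^{L^2}.
\end{equation}

\section{Statement of Results}

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that the following hold for all
$\beta>0$.
\begin{enumerate}
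\item If $\beta$ is an integer, then for every $N\ge1$ there is a formula for
$Z_N$ of order $4$ and size at most $C\beta N$. There is also one of order $12$
and size at most $C\sqrt\beta\,N$. Both have depth $1$ for even $\beta$ and
depth $2$ for odd $\beta$.
\item If $\beta$ is not an integer and $N\ge2$, then $Z_N$ has no formula of
depth less than $N$, whatever the order and size.
\item Suppose $\beta\notin\{1,2,4\}$, and fix $k$ and $A$. For all sufficiently
large $N$, there is no formula for $Z_N$ of order $2$, depth $k$ and size at
most $AN$.
\end{enumerate}
\end{thm}

Together with the classical cases, this settles the question of the order.

\begin{cor}
Let $d(\beta)$ be the least $d$ such that the $Z_N$ have formulas of order $d$,
bounded depth and size $O(N)$. Then
\[
d(\beta)=\begin{cases}
2&\text{if }\beta\in\{1,2,4\},\\
4&\text{if $\beta$ is any other positive integer},\\
\infty&\text{if $\beta$ is not an integer}.
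\end{cases}
\]
\end{cor}

The forms in part 1 are built recursively. If one accepts a growing order,
there is a closed formula, which we record as well. For a polynomial $\psi(x)$
with values in $\Lambda^LV$, define
\begin{equation}\label{eq:Gamma}
\Gamma(\psi)=\begin{cases}
\displaystyle\int\psi\,d\nu& L\text{ even},\\[2ex]
\displaystyle\frac12\iint\psi(x)\psi(y)\sgn(y-x)\,d\nu(x)\,d\nu(y)
& L\text{ odd, }N\text{ even}.
\end{cases}
\end{equation}
When $L$ and $N$ are both odd, we adjoin to $V$ an $L$-dimensional space with
volume form $\epsilon'$, and add $(\int\psi\,d\nu)\,\epsilon'$ to the second
expression.

\begin{thm}\label{thm:wr}
Let $\beta=L_1^2+\cdots+L_r^2$ with positive integers $L_i$, and let
$\omega(x)=W_{L_1}(x)\cdots W_{L_r}(x)$, a form on $\bigoplus_i\C^{L_iN}$. With
a suitable sign for the volume form, $Z_N^\nu=\PF\Gamma(\omega)$ for every $N$.
\end{thm}

This simply combines the Wronskians of \cite{Si} with the products of
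determinants in \cite{LT2,Ma1}. It contains the classical Pfaffians, through
$1=1^2$, $2=1^2+1^2$ and $4=2^2$. Its order is $\sum L_i$ for even $\beta$ and
$2\sum L_i$ for odd $\beta$. Taking $L_1=\lfloor\sqrt\beta\rfloor$ and writing
the remainder, which is at most $2\sqrt\beta$, as a sum of at most four
squares, we can arrange $\sum L_i\le\sqrt\beta+3\beta^{1/4}$.

\subsection{For Circular Ensembles}

For a complex measure $\mu$ on the unit circle $\T$, let
\[
C_{N,\beta}(\mu)=\frac1{N!}\int_{\T^N}|\Delta(\mathbf z)|^\beta\,d\mu^N(\mathbf z).
\]
The map $z(x)=(x-i)/(x+i)$ satisfies
$|z(x)-z(y)|^2=4(x-y)^2/\big((1+x^2)(1+y^2)\big)$. So if $\mu$ has no atom at
$1$, then
\begin{equation}\label{eq:cayley}
C_{N,\beta}(\mu)=Z_N^\nu,\qquad
d\nu(x)=\Big(\frac2{1+x^2}\Big)^{\beta(N-1)/2}d\mu(z(x)),
\end{equation}
and $\nu$ satisfies (\ref{eq:mom}). This substitution preserves order, size and
depth. Consequently all three parts of Theorem~\ref{thm:main} hold for circular
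ensembles with general weights.

\subsection{In Terms of Moments}

The formulas in part 1 involve only the usual integrals. For even $\beta$,
every coefficient is an affine function, with rational coefficients, of the
moments $\int x^j\,d\nu$ with $j\le\beta(N-1)$. For odd $\beta$ one must also
allow the skew moments $\iint x^jy^l\sgn(y-x)\,d\nu(x)\,d\nu(y)$ with
$j,l\le\beta(N-1)$. This can be read off from the construction in
Section~\ref{sec:integer}.

\section{Remarks on Correlation Functions and on Size}

When $d\nu=w\,dx$, the $n$-point correlation function is
\[
R_n(\mathbf x)=|\Delta(\mathbf x)|^\beta\,w(x_1)\cdots w(x_n)\,
\frac{Z_{N-n}^{\nu_{\mathbf x}}}{Z_N^\nu},\qquad
d\nu_{\mathbf x}(y)=\prod_{i=1}^n|y-x_i|^\beta\,d\nu(y).
\]
Sinclair and Wells \cite{SW} use this to express $R_n$ by a hyperpfaffian of
order $L$ when $\beta=L^2$ is even. By Theorem~\ref{thm:main}, order four and
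size $O(N-n)$ suffice for every integer $\beta$. As in \cite{SW}, the resulting
expression is not built from a correlation kernel.

Two quantitative questions remain. We do not know whether the factor
$\sqrt\beta$ in part 1 can be lowered, and our proof of part 3 gives no
explicit rate for the superlinear growth of the size.

\section{The Proof of Theorem~\ref{thm:wr}}

The following version of de Bruijn's argument \cite{dB} serves for both
theorems.

\begin{lemma}\label{lem:int}
Let $\beta$ and $L$ be positive integers of the same parity. Suppose that
$\Theta\in\Lambda V$ and a polynomial $\psi$ of degree at most $\beta(N-1)$
with values in $\Lambda^LV$ satisfy
\[
[\Theta\,\psi(x_1)\cdots\psi(x_N)]=c\,\Delta(\mathbf x)^\beta .
\]
Put $J=N$ for even $\beta$ and $J=\lceil N/2\rceil$ for odd $\beta$. Then
$[\Theta\,\Gamma(\psi)^J]=c\,J!\,Z_N^\nu$.
\end{lemma}

\begin{proof}
For even $\beta$ this is Fubini's theorem. Let $\beta$ be odd and
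$M=\lfloor N/2\rfloor$. If $N$ is odd, exactly one of the $J$ factors must
supply $\epsilon'$. So for either parity of $N$,
\[
\frac{[\Theta\,\Gamma(\psi)^J]}{J!}=\frac c{2^MM!}\int_{\R^N}
\Delta(\mathbf x)^\beta\prod_{i=1}^M\sgn(x_{2i}-x_{2i-1})\,d\nu^N(\mathbf x).
\]
Average the integrand over all permutations of the variables. Since
$\Delta^\beta$ is alternating, the claim follows from de Bruijn's identity
\[
\frac1{2^MM!}\sum_{\pi\in S_N}\sgn\pi\prod_{i=1}^M
\sgn(x_{\pi(2i)}-x_{\pi(2i-1)})=\sgn\Delta(\mathbf x).\qedhere
\]
\end{proof}

By (\ref{eq:conf}), the form in Theorem~\ref{thm:wr} satisfies
$[\omega(x_1)\cdots\omega(x_N)]=\pm\Delta^\beta$, and we choose the volume form
to make the sign positive. As $\sum L_i\equiv\beta\pmod 2$, the lemma applies
with $\Theta=1$ and proves the theorem. \qed

\section{The Proof of Theorem~\ref{thm:main}}

\subsection{Case: $\beta$ an integer}\label{sec:integer}

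Identity (\ref{eq:conf}) merges $L$ points in one step, and this is what
produces a form of degree $L$. We shall merge only three points at a time, and
restore the degree after each step by adding new vectors.

Fix $q\in\{1,3\}$. The final order will be $4q$. For odd $m\ge1$ and $n\ge1$,
an {\em $(m,n)$-model of degree $h$} consists of a space $V$, forms
$\eta\in\Lambda^2V$ and $\gamma\in\Lambda^{4q}V$, an integer $p\ge0$, and a
polynomial $\psi$ with values in $\Lambda^hV$, such that
\begin{equation}\label{eq:model}
[\eta^p\exp(\gamma)\,\psi(x_1)\cdots\psi(x_n)]=c\,\Delta(\mathbf x)^m,
\qquad c\ne0 .
\end{equation}
Its size is $\dim V$. Necessarily $2p\le\dim V$. Comparing coefficients shows
that (\ref{eq:model}) remains true if we delete from $\psi$ all powers of $x$
above $m(n-1)$.

We use three elementary constructions.

\medskip
(a) {\em Starting.} Split a basis of $\C^{qn}$ into $n$ blocks of $q$ vectors,
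with products $\epsilon_0,\ldots,\epsilon_{n-1}$. These anticommute, because
$q$ is odd. By the Vandermonde determinant, $\phi(x)=\sum_jx^j\epsilon_j$ gives
a $(1,n)$-model of degree $q$ and size $qn$, with $\eta=\gamma=0$ and $p=0$.

\medskip
(b) {\em Multiplying.} Given an $(m,n)$-model of degree $q$, adjoin two copies
of the space in (a), and replace $\psi$ by $\psi\phi_1\phi_2$. We obtain an
$(m+2,n)$-model of degree $3q$, whose size is larger by $2qn$.

\medskip
(c) {\em Merging.} Given an $(m,3n)$-model of degree $q$, replace $\psi$ by
$\psi\,(D^m\psi)\,(D^{2m}\psi)$. We obtain a $(9m,n)$-model of degree $3q$ and
the same size. To see this, evaluate (\ref{eq:model}) at the $n$ triples
$x_i,\,x_i+s_i,\,x_i+t_i$. The right side becomes
\[
c\prod_{i=1}^n\big(s_it_i(t_i-s_i)\big)^m\cdot G(\mathbf x,\mathbf s,\mathbf t),
\]
where $G$ is a polynomial with $G(\mathbf x,0,0)=\Delta(\mathbf x)^{9m}$. The
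displayed product is homogeneous of degree $3m$ in each pair $(s_i,t_i)$. Hence
the coefficient of $\prod_is_i^mt_i^{2m}$ is $c\,\Delta(\mathbf x)^{9m}$, as
required.

\medskip
The next lemma restores the degree. It is economical because, in a suitable
Hermite interpolation basis, no two particles can occupy the same node.

\begin{lemma}\label{lem:reduce}
If there is an $(m,n)$-model of degree $3q$ and size $s$, then there is one of
degree $q$ and size at most $s+8qn\,m^{1/q}$.
\end{lemma}

\begin{proof}
Call the given polynomial $\chi$, and write
$\langle f\rangle=[\eta^p\exp(\gamma)f]$ for $f\in\Lambda V$. Let $I$ be the
set of pairs $i=(t,j)$ of integers with $1\le t\le2n$ and $0\le j<(m+1)/2$. We
call $t$ the {\em node} of $i$. By Hermite interpolation there are polynomials
$H_i$ such that
\[
f(x)=\sum_{(t,j)\in I}D^jf(t)\,H_{(t,j)}(x)\qquad\text{whenever }\deg f<(m+1)n.
\]
Put $\chi_{(t,j)}=D^j\chi(t)$. Interpolating $\Delta^m$ in each variable gives
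\begin{equation}\label{eq:herm}
c\,\Delta(\mathbf x)^m=\sum_{i_1,\ldots,i_n\in I}
\langle\chi_{i_1}\cdots\chi_{i_n}\rangle\,H_{i_1}(x_1)\cdots H_{i_n}(x_n).
\end{equation}
Moreover,
\begin{equation}\label{eq:excl}
\langle\chi_{i_1}\cdots\chi_{i_n}\rangle=0
\qquad\text{if two of the indices have the same node}.
\end{equation}
Indeed, the left side is a derivative of $c\Delta^m$ at a point where two
variables coincide. The $m$th power of their difference divides $\Delta^m$, and
we differentiate at most $m-1$ times in those two variables.

Let $B=\lceil((m+1)/2)^{1/q}\rceil$, so that $B\le2m^{1/q}$. Adjoin to $V$ the
$R=2nqB$ pairs of new vectors
\[
a_{t,l,r},\ b_{t,l,r}\qquad(1\le t\le2n,\quad1\le l\le q,\quad0\le r<B),
\]
and multiply the volume form by $\prod a_{t,l,r}b_{t,l,r}$. For $i=(t,j)\in I$,
let $r_1,\ldots,r_q$ be the digits of $j$ in base $B$ (all zero if $B=1$), and
put
\[
\mathbf a_i=a_{t,1,r_1}\cdots a_{t,q,r_q},\qquad
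\mathbf b_i=b_{t,q,r_q}\cdots b_{t,1,r_1}.
\]
Then $\mathbf a_i\mathbf b_i=\prod_la_{t,l,r_l}b_{t,l,r_l}$. The new model is
\begin{gather*}
\eta'=\eta+\sum_{t,l,r}a_{t,l,r}b_{t,l,r},\qquad
\gamma'=\gamma+\sum_{i\in I}\mathbf b_i\chi_i,\\
p'=p+R-qn,\qquad \psi(x)=\sum_{i\in I}H_i(x)\,\mathbf a_i .
\end{gather*}
Its size is $s+2R\le s+8qnm^{1/q}$. By (\ref{eq:herm}), it remains to prove
\begin{equation}\label{eq:transfer}
[(\eta')^{p'}\exp(\gamma')\,\mathbf a_{i_1}\cdots\mathbf a_{i_n}]
=\frac{p'!}{p!}\,\langle\chi_{i_1}\cdots\chi_{i_n}\rangle .
\end{equation}

Expand the left side. A contributing term contains every new vector exactly
once, and $\eta'$ supplies new vectors only in matching pairs. So the $b$'s
supplied by $\exp(\gamma')$ are exactly the partners of the $a$'s in
$\mathbf a_{i_1}\cdots\mathbf a_{i_n}$. Therefore $\exp(\gamma')$ supplies $n$
factors $\mathbf b_i\chi_i$, and their nodes are those of $i_1,\ldots,i_n$,
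counted with multiplicity. The other $R-qn$ pairs come from $(\eta')^{p'}$,
where their product occurs with coefficient $(p'!/p!)\,\eta^p$.

If a node is repeated, every such term vanishes by (\ref{eq:excl}), as does the
right side of (\ref{eq:transfer}). If the nodes are distinct, the digits force
the $n$ factors to be the $\mathbf b_{i_l}\chi_{i_l}$. These have even degree,
as do the $\mathbf a_{i_l}\mathbf b_{i_l}$, and so
\[
\mathbf a_{i_1}\cdots\mathbf a_{i_n}\prod_{l=1}^n\mathbf b_{i_l}\chi_{i_l}
=\chi_{i_1}\cdots\chi_{i_n}\prod_{l=1}^n\mathbf a_{i_l}\mathbf b_{i_l}.
\]
This gives (\ref{eq:transfer}).
\end{proof}

Let $s(m,n)$ be the size of the $(m,n)$-model of degree $q$ constructed as
follows. For $m\le7$, use (a), and then (b) at most three times. For $m\ge9$,
write $m=9m'+2t$ with $m'$ odd and $0\le t\le8$, apply (c) to the
$(m',3n)$-model, and then use (b) $t$ times. Follow each use of (b) or (c) by
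Lemma~\ref{lem:reduce}. Then
\[
s(m,n)\le s(m',3n)+90\,qn\,m^{1/q},
\]
where the first term is absent if $m\le7$. Since $m'\le m/9$, iteration gives
\begin{equation}\label{eq:size}
s(m,n)\le90\,qn\sum_{j\ge0,\ 9^j\le m}3^j\Big(\frac m{9^j}\Big)^{1/q}.
\end{equation}
For $q=1$ the sum is at most $3m/2$. For $q=3$ its terms $m^{1/3}3^{j/3}$
increase geometrically and do not exceed $\sqrt m$, so the sum is at most
$4\sqrt m$.

If $\beta$ is odd, take the $(\beta,N)$-model. If $\beta$ is even, take the
$(\beta-1,N)$-model, adjoin one copy of the space in (a), and replace $\psi$ by
$\psi\phi$. In either case (\ref{eq:model}) holds with exponent $\beta$ and
$n=N$, and we delete the powers of $x$ above $\beta(N-1)$. The form
$\Gamma=\Gamma(\psi)$ has degree $2q$, and Lemma~\ref{lem:int} gives
\[
[\eta^p\exp(\gamma)\,\Gamma^J]=c\,J!\,Z_N^\nu .
\]

It remains to combine $\eta$, $\gamma$ and $\Gamma$ into a single form. Adjoin
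$p$ spaces of dimension $4q-2$, with volume forms $\rho_1,\ldots,\rho_p$, and
$J$ spaces of dimension $2q$, with volume forms $\tau_1,\ldots,\tau_J$. Define
the $4q$-form
\[
\Omega=\gamma+\eta\,(\rho_1+\cdots+\rho_p)
+\Gamma\Big(\frac{\tau_1}{c\,J!}+\tau_2+\cdots+\tau_J\Big).
\]
The $\rho_i$ and $\tau_j$ have even degree and square zero, and each must occur
once in the top coefficient of $\exp\Omega$. Hence
\[
\PF\Omega=\frac{[\eta^p\exp(\gamma)\,\Gamma^J]}{c\,J!}=Z_N^\nu .
\]
Only $\Gamma$ depends on $\nu$, so the depth is as claimed. If the model has
size $s$, the final size is at most $s+qN+(4q-2)p+2qJ\le2qs+3qN$. Part 1 now
follows from (\ref{eq:size}) with $q=1$ and $q=3$. \qed

\subsection{Case: $\beta$ not an integer}

Both impossibility results come from one invariant. A {\em critical point} of a
polynomial is a zero of its gradient. A homogeneous polynomial of degree at
least two is {\em nonsingular} if its only critical point is the origin. For
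$N\ge2$, let $\sigma(N,\beta)$ be the supremum of those $v$ for which there are
complex measures $\mu_1,\ldots,\mu_v$ on $\T$ making
\begin{equation}\label{eq:F}
F(\mathbf c)=C_{N,\beta}(c_1\mu_1+\cdots+c_v\mu_v)
\end{equation}
nonsingular. We need three observations.

\medskip
(i) {\em If a homogeneous polynomial of degree at least two has a critical set
of codimension at least $v$, then its restriction to a general $v$-dimensional
subspace is nonsingular.} Such a subspace meets the critical set only at the
origin. By Bertini's theorem it is transverse to the hypersurface elsewhere,
and by Euler's identity all critical points of the restriction lie on the
hypersurface. In particular, every positive integer $v\le\sigma(N,\beta)$
occurs in (\ref{eq:F}).

\medskip
(ii) {\em The $\mu_i$ may be taken to have trigonometric polynomial densities.
They may instead be taken finitely supported in $\T\setminus\{1\}$, or with
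smooth densities vanishing near $1$.} Every complex measure is the weak limit
of a bounded sequence of each kind. The coefficients of $F$ converge along such
sequences, because $|\Delta|^\beta$ is continuous, and nonsingularity is an
open condition.

\medskip
(iii) {\em Suppose $Z_N$ has a formula of order $d$, size $n$ and depth $k$,
and $v\le\sigma(N,\beta)$. Then some nonsingular $F$ of degree $N$ in $v$
variables satisfies
\begin{equation}\label{eq:restrict}
F(\mathbf c)=\PF\big(\Omega_0+\Omega_1(\mathbf c)+\cdots+\Omega_k(\mathbf c)\big),
\end{equation}
where the coefficients of $\Omega_j(\mathbf c)\in\Lambda^d\C^n$ are homogeneous
polynomials of degree $j$.} On positive combinations of finitely many measures
of class (A), or of class (B), equation (\ref{eq:formula}) is a polynomial
identity. It therefore holds on the complex span of the class. By (ii) and
(\ref{eq:cayley}), this span contains the measures we need.

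\begin{prop}\label{prop:inf}
If $\beta>0$ is not an integer, then $\sigma(N,\beta)=\infty$ for all $N\ge2$.
\end{prop}

\begin{proof}
Fix real numbers $t_1<\cdots<t_r$ with $r\ge N$. For $T\subset\{1,\ldots,r\}$,
put $f_T(x)=\prod_{i\in T}(x-t_i)^\beta$ on $x>t_r$. Analytic continuation
around $t_i$ multiplies $f_T$ by $\exp(2\pi\sqrt{-1}\,\beta)\ne1$ if $i\in T$,
and fixes it otherwise. So the $f_T$ are joint eigenvectors with distinct
systems of eigenvalues, and are linearly independent. Choose
$y_1,\ldots,y_s>t_r$ such that the vectors $(f_T(y_j))_{j=1}^s$ are still
independent.

Let $F(\mathbf c,\mathbf c')=Z_N^\nu$ for
$\nu=\sum_ic_i\delta_{t_i}+\sum_jc'_j\delta_{y_j}$. Then
\[
\frac{\partial F}{\partial c_j'}(\mathbf c,0)
=\sum_{|T|=N-1}f_T(y_j)\,\big|\Delta\big((t_i)_{i\in T}\big)\big|^\beta
\prod_{i\in T}c_i .
\]
At a critical point with $\mathbf c'=0$, every product of $N-1$ distinct $c_i$
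must therefore vanish. Thus the critical set $\Sigma$ meets $\{\mathbf c'=0\}$
in dimension at most $N-2$. Every component of the cone $\Sigma$ contains the
origin, so $\dim\Sigma\le N-2+s$. By (i) and (\ref{eq:cayley}),
$\sigma(N,\beta)\ge r-N+2$, and $r$ is arbitrary.
\end{proof}

We finish with the standard observation that a short sum of products is
singular. Suppose there were a formula of depth $k<N$, and take
$v>k\binom nd$ in (\ref{eq:restrict}). The coefficients of
$\Omega_1,\ldots,\Omega_k$ are fewer than $v$ homogeneous polynomials of
positive degree, so they have a common zero $\mathbf c\ne0$. Since $F$ is
homogeneous of degree $N>k$, it is a linear combination of products of at least
two of them. Hence $\mathbf c$ is a critical point of $F$. This contradiction
proves part 2. \qed

\subsection{Case: order two, $\beta\ne1,2,4$}

By part 2 we may assume that $\beta$ is an integer. The hypothesis then says
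precisely that $4/\beta$ is not an integer. We will carry
Proposition~\ref{prop:inf} from $4/\beta$ to $\beta$ by the following duality,
a case of Matsumoto's \cite{Ma2,Ma3}. We identify a function on $\T$ with the
measure having that density with respect to Haar measure.

\begin{lemma}\label{lem:dual}
For integers $N,b\ge1$ there is $\kappa=\kappa(N,b,\beta)>0$ with the following
property. If $f$ is a polynomial with $f(0)=1$, and $g$ is a polynomial that
agrees with the Taylor series of $f(-w)^{-2/\beta}$ through degree $bN$, then
\[
C_{N,\beta}\big(z^{-b}f(z)\big)=\kappa\,C_{b,4/\beta}\big(w^{-N}g(w)\big).
\]
\end{lemma}

\begin{proof}
We use the following properties of the Jack polynomials $P^{(\alpha)}_\lambda$,
$\alpha>0$ \cite[VI.10]{Mac}. In $n$ variables they vanish unless $\lambda$ has
at most $n$ parts, the nonzero ones are orthogonal on $\T^n$ for the weight
$|\Delta|^{2/\alpha}$, and $P^{(\alpha)}_{(l^n)}=(z_1\cdots z_n)^l$. They also
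satisfy the Cauchy identities
\begin{align*}
\prod_{i,j}(1+u_iz_j)&=\sum_\lambda
P^{(\beta/2)}_{\lambda'}(\mathbf u)\,P^{(2/\beta)}_\lambda(\mathbf z),\\
\prod_{i,j}(1-u_iw_j)^{-2/\beta}&=\sum_\lambda
k_\lambda\,P^{(\beta/2)}_\lambda(\mathbf u)\,P^{(\beta/2)}_\lambda(\mathbf w),
\end{align*}
where $\lambda'$ is the conjugate partition and $k_\lambda>0$ depends only on
$\lambda$ and $\beta$.

Write $f(z)=\prod_i(1+u_iz)$. In the first identity, orthogonality selects
$\lambda=(b^N)$. So $C_{N,\beta}(z^{-b}f)$ is a positive constant times
$P^{(\beta/2)}_{(N^b)}(\mathbf u)$. By rotation invariance, only the terms of
total degree $bN$ in $g(w_1)\cdots g(w_b)$ contribute to
$C_{b,4/\beta}(w^{-N}g)$. These are given by the second identity, in which
orthogonality selects $\lambda=(N^b)$. The result is again a positive constant
times $P^{(\beta/2)}_{(N^b)}(\mathbf u)$.
\end{proof}

The substitution $f\mapsto g$ is not linear, so it does not turn formulas for
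$\beta$ into formulas for $4/\beta$. It does preserve the dimension of a
critical set.

\begin{prop}\label{prop:grow}
If $4/\beta$ is not an integer, then $\sigma(N,\beta)\to\infty$ as
$N\to\infty$.
\end{prop}

\begin{proof}
Fix $v\ge1$. For each $b\in\{2,\ldots,v+1\}$, Proposition~\ref{prop:inf} and
(ii) provide a $v$-dimensional space $U_b$ of trigonometric polynomials on
which $C_{b,4/\beta}$ is nonsingular. Let $N\ge2$ exceed the degrees of all
these trigonometric polynomials. We show that $\sigma(N,\beta)\ge v$.

Put $K=(v+1)N$ and $E_b=\operatorname{span}\{z^j:-b\le j\le K\}$. Let $\Sigma$
be the critical set of $C_{N,\beta}$ on $E_{v+1}$. By (i), it suffices to prove
\begin{equation}\label{eq:codim}
\dim\Sigma\le\dim E_{v+1}-v.
\end{equation}
The subspace $E_1$ has dimension exactly $\dim E_{v+1}-v$. So we need only
bound the dimension of $\Sigma\cap(E_b\setminus E_{b-1})$ for $2\le b\le v+1$.

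Let $G$ be the affine space of polynomials of degree at most $K+b$ with
constant term $1$, so that $\dim G=\dim E_b-1$. Define a polynomial function on
$G$ by $Q(g)=C_{b,4/\beta}(w^{-N}g)$. By the choice of $N$, the elements of
$w^NU_b$ are polynomials of degree less than $2N$ with constant term zero.
Hence $G$ is a union of translates of $w^NU_b$. On each translate, $Q$ has
degree $b$ and its leading homogeneous part is nonsingular. Its $v$ partial
derivatives along the translate then have no common zero at infinity, and so
have only finitely many common zeros. It follows that the critical set of $Q$
on $G$ has dimension at most $\dim G-v$.

Send $f\in G$ to the Taylor polynomial of degree $K+b$ of $f(-w)^{-2/\beta}$.
This is a polynomial automorphism of $G$, whose inverse is defined in the same
way with exponent $-\beta/2$. By Lemma~\ref{lem:dual}, the critical set of
$f\mapsto C_{N,\beta}(z^{-b}f)$ on $G$ also has dimension at most $\dim G-v$.
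Every point of the cone $\Sigma$ in $E_b\setminus E_{b-1}$ is a scalar multiple
of $z^{-b}f$ for one of these critical points $f$. Therefore
\[
\dim\big(\Sigma\cap(E_b\setminus E_{b-1})\big)\le\dim G-v+1=\dim E_b-v,
\]
and (\ref{eq:codim}) follows.
\end{proof}

Finally, a nonsingular polynomial in many variables has no small Pfaffian
representation. The method, which counts points on polar hypersurfaces, is
Sheshadri's \cite{Sh1}. See also Kumar and Volk \cite{KV}, and \cite{Sh2} for
Pfaffians and for polynomial entries. We include a proof of the version we
need.

\begin{lemma}\label{lem:pf}
Let $F$ be a nonsingular homogeneous polynomial of degree $N\ge2$ in $m+1\ge3$
variables. If $F=\Pf\mathbf M$, where $\mathbf M$ is an antisymmetric
$n\times n$ matrix of polynomials of degree at most $k$, then
\[
n\ge\frac m4\Big(\frac{N-1}{3k}-1\Big).
\]
\end{lemma}

\begin{proof}
The partial derivatives of $F$ have no common projective zero. By the theorems
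of Bertini and B\'ezout, for general directional derivatives
$\partial_1,\ldots,\partial_{m-1}$ the equations
\begin{equation}\label{eq:polar}
F=\partial_1F=\cdots=\partial_{m-1}F=0
\end{equation}
define $N(N-1)^{m-1}$ distinct lines through the origin. Choose an affine
hyperplane $H\cong\C^m$, not through the origin, that meets them all. Let $S$
be the set of intersection points.

At a point of $S$ the matrix $\mathbf M$ is singular. As the gradient of
$\Pf\mathbf M$ is nonzero there, some principal Pfaffian of size $n-2$ is
nonzero, and the rank is $n-2$. After a general constant congruence of
determinant one, the lower right $(n-2)\times(n-2)$ block $\mathbf M'$ is
invertible at every point of $S$.

Take as unknowns $\mathbf c\in H$ and $\mathbf u',\mathbf w'\in\C^{n-2}$, and
put $\mathbf u=(1,0,\mathbf u')$ and $\mathbf w=(0,1,\mathbf w')$. Consider the
$2(n-2)+m$ equations
\begin{gather}
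(\mathbf M\mathbf u)_i=(\mathbf M\mathbf w)_i=0\quad(3\le i\le n),
\label{eq:s1}\\
\mathbf u^{\mathsf T}\mathbf M\mathbf w=0,\qquad
\mathbf u^{\mathsf T}(\partial_j\mathbf M)\mathbf w=0\quad(1\le j<m).
\label{eq:s2}
\end{gather}
On the open subset of $\C^{m+1}$ where $\mathbf M'$ is invertible,
(\ref{eq:s1}) determines $\mathbf u'$ and $\mathbf w'$ as regular functions of
$\mathbf c$. With these values,
\[
F=\Pf\mathbf M'\cdot\mathbf u^{\mathsf T}\mathbf M\mathbf w,\qquad
\partial_j(\mathbf u^{\mathsf T}\mathbf M\mathbf w)
=\mathbf u^{\mathsf T}(\partial_j\mathbf M)\mathbf w .
\]
The first identity holds because replacing the first two basis vectors by
$\mathbf u,\mathbf w$ makes $\mathbf M$ block diagonal. The second follows from
(\ref{eq:s1}), since the first two coordinates of $\mathbf u$ and $\mathbf w$
are constant. So on this open set (\ref{eq:s2}) is equivalent to
(\ref{eq:polar}), and each point of $S$ gives an isolated solution of
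(\ref{eq:s1})--(\ref{eq:s2}).

By the multihomogeneous B\'ezout theorem \cite[Chapter 8]{SoW}, the number of
isolated solutions is at most the coefficient of $x^my^{n-2}z^{n-2}$ in
\[
(kx+y)^{n-2}(kx+z)^{n-2}(kx+y+z)^m .
\]
All coefficients of this polynomial are nonnegative. Evaluating it at $y=z=1$
and $x=t/k$, where $t=m/(2n)$, gives
\[
(N-1)^m\le|S|\le\Big(\frac kt\Big)^m(1+t)^{2n}(2+t)^m
\le\Big(3k\Big(1+\frac{4n}m\Big)\Big)^m .
\]
Taking $m$th roots proves the lemma.
\end{proof}

Now fix $k$ and $A$, and choose an integer $m\ge2$ with $m>12kA$. For large
$N$, Proposition~\ref{prop:grow} gives $\sigma(N,\beta)\ge m+1$. By (iii) and
Lemma~\ref{lem:pf}, any formula for $Z_N$ of order two and depth $k$ has size
at least
\[
\frac m4\Big(\frac{N-1}{3k}-1\Big),
\]
which exceeds $AN$ once $N$ is large. This proves part 3 and completes the
proof of Theorem~\ref{thm:main}. \qed

\end{document}
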